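\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{RePaths}{Theorem~\ref{theo:paths}}
\newtheorem*{ReCount}{Theorem~\ref{theo:count}}
\newtheorem*{RePal}{Theorem~\ref{theo:pal}}
\newtheorem*{ReWords}{Theorem~\ref{theo:words}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Walking on Curves and Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word $u$ \emph{generates} a word $w$ if $w$ can be read off by moving back and forth over the whole of $u$. Pratt-Hartmann proved that a finite word has, up to reversal, just one generator that cannot be simplified further, its \emph{primitive generator}. We prove the same for every continuous path in a Hausdorff space, with no regularity assumption on the path or the motion. In a metric space, two paths have the same primitive generator exactly when their weak Fr\'echet distance is zero. We then settle the non-compact case, which includes infinite words. Primitive generators always exist, and their number is either $1$ or $2^{\aleph_0}$. A primitive curve shares a generated curve with some other primitive curve if and only if it is an increasing union of palindromes. For infinite words, uniqueness holds over three letters and fails over four.
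\end{abstract}

\section{Introduction}
\label{sec:intro}
Trace a curve with a pencil, going forwards and backwards as often as you like, but leaving no part of it out. The motion of the pencil is a new curve, which we say the original one \emph{generates}. How much of the original can be recovered from the motion? Any retracing already present in the original is indistinguishable from retracing we have added. So the most we can hope for is a \emph{primitive generator}, one that does not itself arise by retracing. For finite words, where the pencil moves one letter at a time, Pratt-Hartmann~\cite{ph} showed that the primitive generator is determined up to reversal. His proof examines a shortest monotone stretch of the motion in a shortest counterexample. A continuous motion, however, may have no monotone stretches at all, and among infinite words there is no shortest counterexample. We show that the first of these obstacles can be overcome: the theorem holds for every continuous curve defined on a compact interval. The second cannot, since an infinite word may have many primitive generators. We determine how many there can be, and which primitive curves and words are responsible. The answer to the last question is given in terms of palindromes.

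\section{Principal results}
\label{sec:results}
Fix a Hausdorff space $X$. A \emph{curve} is a continuous map $u\colon I_u\to X$, where $I_u\subseteq\R$ is a non-empty interval of any kind, possibly a point. It is a \emph{path} if $I_u$ is compact. The restrictions $u|A$ to subintervals $A$ are the \emph{factors} of $u$. We write composition of maps as juxtaposition.

A \emph{stroll} $f\colon w\to u$ is a continuous map $f\colon I_w\to I_u$ such that $w=uf$; we also call $f$ a stroll \emph{out of} $w$. A stroll is a \emph{walk} if it is surjective, an \emph{embedding} if it is injective, and an \emph{isomorphism} if it is both. Thus isomorphic curves, written $u\cong v$, differ by a change of parameter, possibly reversing direction. If there is a walk $w\to u$, then $u$ \emph{generates} $w$. A curve is \emph{primitive} if every stroll out of it is injective.

The same terms apply to words. A \emph{word} is a map from a non-empty interval of $\Z$, finite or infinite, to an alphabet $\Sigma$, and continuity of $f$ is replaced by the condition $|f(i{+}1)-f(i)|\le 1$. Isomorphisms are then translations and reversals. For finite words we recover the notions of~\cite{ph}, whose main theorem says that the primitive generator of a finite word is unique up to isomorphism. Joining consecutive letters by straight segments turns words into curves (Sec.~\ref{sec:words}), and makes that theorem a special case of the following one.

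\begin{theorem}
\label{theo:paths}
Every path in a Hausdorff space has a primitive generator, unique up to isomorphism.
\end{theorem}

In particular, the primitive generator of a path $w$ generates every other generator of $w$. The proof does not use the theorem for words, and it gives more: two paths have the same primitive generator even if they can be coordinated only approximately. For paths $x$, $y$ in a metric space $(X,d)$, put
\[
D(x,y)=\inf_{f,g}\ \max_{t\in[0,1]} d\big(x(f(t)),y(g(t))\big),
\]
where $f\colon[0,1]\to I_x$ and $g\colon[0,1]\to I_y$ range over continuous surjections. This is the weak, or non-monotone, Fr\'echet distance~\cite{ag}, in the version with free endpoints.

\begin{corollary}
\label{cor:frechet}
Paths $x$ and $y$ in a metric space have isomorphic primitive generators if and only if $D(x,y)=0$.
\end{corollary}

One would like to drop compactness from Theorem~\ref{theo:paths}. This turns out to be impossible, and the next two theorems describe what happens instead.

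\begin{theorem}
\label{theo:count}
Up to isomorphism, every curve has either exactly one or exactly $2^{\aleph_0}$ primitive generators, and they all have the same compact factors.
\end{theorem}

A \emph{palindrome} is a path, with more than one point in its domain, that has a decreasing isomorphism onto itself. We call that isomorphism its \emph{reflection}, and the fixed point of the reflection its \emph{centre}. When $u$ is understood, we also call an interval $P$ a palindrome if $u|P$ is one. For words, palindromes are understood to be finite and of length at least 2.

\begin{theorem}
\label{theo:pal}
Let $u$ be a primitive curve. There is a primitive curve $v\not\cong u$ such that $u$ and $v$ generate a common curve if and only if every compact factor of $u$ lies within a palindromic factor of $u$.
\end{theorem}

The condition always fails if $I_u$ contains one of its endpoints. So a word with a finite or one-way infinite primitive generator has no other. Two-way infinite words can satisfy the condition, provided the alphabet is large enough.

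\begin{theorem}
\label{theo:words}
Theorems~\ref{theo:count} and~\ref{theo:pal} hold for words in place of curves. Over at most three letters, every word has a unique primitive generator up to isomorphism. Over four letters, some one-way infinite word has $2^{\aleph_0}$ of them.
\end{theorem}

Primitive generators were introduced for use in the adjacent fragment of first-order logic~\cite{bkp}. A close relative occurs earlier in graph inference. Aslam and Rivest~\cite{ar} showed that the rule $y\tilde{y}y\to y$, where $\tilde y$ is the reversal of $y$, gives each finite word a unique normal form, which is the shortest edge-labelled path yielding that word along an end-to-end walk. Fast algorithms are given in~\cite{rag,nhys}, and a related normal form for semigroups with involution in~\cite{polak}. All these results concern finite words. For continuous paths, the case of monotone changes of parameter is treated in~\cite{fr}. Uniqueness of normal forms does not in general survive the passage from words to paths: if backtracks $y\tilde y$ are cancelled altogether, as in a free group, then some planar paths have more than one maximally reduced form~\cite{bcfk}. Finally, the last statement of Theorem~\ref{theo:words} is reminiscent of Lindenstrauss's $2^{\aleph_0}$ sceneries that cannot be distinguished by a simple random walk~\cite{lin}. In our problem the walks may be chosen, but the sceneries must be primitive.

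\section{Existence of primitive generators}
\label{sec:existence}
Strolls can be recognized without reference to the topology of $X$:
\begin{quote}
$(*)$ A continuous function $h\colon I_w\to\R$ is a walk from $w$ to some curve if and only if $h(s)=h(t)$ implies $w(s)=w(t)$.
\end{quote}
Indeed, the condition defines a map $u$ on $h(I_w)$ with $w=uh$. For a compact interval $K$, the map $h\colon K\to h(K)$ is a quotient map, so $u$ is continuous on $h(K)$; and every compact subinterval of $h(I_w)$ lies in some $h(K)$.

We may therefore assume that $X$ is the Hilbert cube, a bounded convex subset of $\ell^2$. To see this, write the union of the images of the finitely many given curves as an increasing union of sets $Y_n$, by exhausting their domains with compact intervals. Each $Y_n$ is a Hausdorff continuous image of a compact metric space, and hence is compact and metrizable. Countably many continuous functions $Y_n\to[0,1]$ separate its points, and by Tietze's theorem they extend successively to $Y_{n+1},Y_{n+2},\dots$. Together, all these functions inject $\bigcup_n Y_n$ into the Hilbert cube, continuously on each $Y_n$. By $(*)$, composing with this injection does not change the strolls.

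A curve is \emph{light} if it is constant on no non-degenerate interval. A real function on a compact interval is \emph{end-to-end} if it attains its minimum at one end and its maximum at the other. A curve is \emph{reduced} if every end-to-end stroll out of a compact factor of it is injective. Reduced curves are light, and their factors are reduced. Two functions \emph{meet} (in $K$) if they agree at some point (of $K$).

\begin{lemma}
\label{lma:ends}
Let $u$ be primitive and $h$ a stroll out of $u|[a,b]$. Suppose that $h(a)=\min h$ or $a=\min I_u$, and that $h(b)=\max h$ or $b=\max I_u$. Then $h$ is injective. In particular, primitive curves are reduced.
\end{lemma}
\begin{proof}
Extend $h$ to $I_u$ with slope 1 outside $[a,b]$. This identifies no new pairs of points, so the extension is a stroll by $(*)$, and is therefore injective. For the last statement, apply this to $h$ or $-h$.
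\end{proof}

\begin{lemma}
\label{lma:rigid}
Let $x$ be a light curve and $u$ any curve.
\begin{itemize}
\item[\textup{(i)}] Two embeddings $x\to u$ which have the same direction and meet are equal.
\item[\textup{(ii)}] If $x$ is a non-constant path, only finitely many embeddings $x\to u$ have images intersecting a given compact subset of $I_u$. Hence there are only countably many in all.
\item[\textup{(iii)}] Suppose $u$ is primitive, $c\in I_u$, and $A$ is $I_u\cap[c,\infty)$ or $I_u\cap(-\infty,c]$. Then any stroll $u|A\to u$ fixing $c$ is the identity. Hence any stroll $u\to u$ with a fixed point is the identity.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta,\theta'\colon x\to u$ be increasing embeddings with $\theta<\theta'$ on $[a,b]$. We claim that
\begin{equation}
\label{eq:period}
x([a,b])\subseteq u([\theta(t),\theta'(t)])\qquad\text{for $t=a$ and for $t=b$.}
\end{equation}
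If $s\in[a,b]$ and $\theta(s)>\theta'(a)$, there is $s'\in(a,s)$ with $\theta'(s')=\theta(s)$. Then $x(s')=x(s)$, and $\theta(s')\le\theta(s)-\min_{[a,b]}(\theta'-\theta)$. After finitely many such steps we reach a point which $\theta$ maps into $[\theta(a),\theta'(a)]$. This proves the claim for $t=a$, and the other case is symmetric.

In (i) and (ii), we need consider only increasing embeddings, as $x$ may be reversed. If (i) fails, then up to symmetry $\theta(c)=\theta'(c)$ and $\theta<\theta'$ on some $(c,b]$. Letting $a$ decrease to $c$ in~\eqref{eq:period} shows that $x$ is constant on $(c,b]$, a contradiction.

For (ii), let $I_x=[a,b]$. By (i), the increasing embeddings are totally ordered, so an infinite set of them contains a strictly monotone sequence $\theta_n$. If this sequence increases and all its images intersect a fixed compact set, then $\theta_n(a)$ converges in $I_u$. Applying~\eqref{eq:period} to $\theta_n$ and $\theta_{n+1}$ shows that $x$ is constant. If the sequence decreases, use $b$ instead.

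For (iii), extend the stroll by the identity to a stroll $u\to u$, which must be injective. It is increasing, since it fixes either a non-degenerate interval pointwise or an endpoint of $I_u$. Now apply (i).
\end{proof}

To take limits of strolls, we describe them in a way that does not depend on how the target is parametrized. Given $f\colon w\to u$, let $\delta_f(s,t)$ be the diameter of the image under $u$ of the closed interval between $f(s)$ and $f(t)$, multiplied by the sign of $f(t)-f(s)$. The function $\delta_f$ is bounded and antisymmetric, and
\begin{gather}
\|w(s)-w(t)\|\le|\delta_f(s,t)|\le\diam w([s,t])\quad(s\le t),\label{eq:d1}\\
0\le\delta_f(r,t)-\delta_f(r,s)\le 2\delta_f(s,t)\quad\text{whenever }f(s)\le f(t).\label{eq:d2}
\end{gather}
Here~\eqref{eq:d1} follows from the intermediate value theorem, and~\eqref{eq:d2} by considering the three possible positions of $f(r)$. In particular, $\delta_f$ is continuous.

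\begin{lemma}
\label{lma:limit}
Let $w$ be a curve, and $K_1\subseteq K_2\subseteq\cdots$ compact intervals with union $I_w$. Let $w_n$ be paths on $K_n$ converging to $w$ uniformly on compact sets, and let $f_n$ be a stroll out of $w_n$. Then there is a walk $f$ from $w$ to a light curve such that, along a subsequence, $\delta_{f_n}\to\delta_f$ uniformly on compact sets. In particular, if $f_n(s)\le f_n(t)$ for all large $n$, then $f(s)\le f(t)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:d1} and~\eqref{eq:d2}, the $\delta_{f_n}$ are equicontinuous on compact sets. By the Arzel\`a--Ascoli theorem, we may suppose that they converge, uniformly on compact sets, to some $\delta$. Take a dense sequence $s_1,s_2,\dots$ in $I_w$ and define the continuous function
\[
f(t)=\sum_k 2^{-k}\delta(s_k,t).
\]
If $\delta(s,t)=0$, then $f(s)=f(t)$ by~\eqref{eq:d2}, and $w(s)=w(t)$ by~\eqref{eq:d1}. If $\delta(s,t)>0$, then $f_n(s)<f_n(t)$ for large $n$. Hence $\delta(r,s)\le\delta(r,t)$ for all $r$, with strict inequality near $r=s$, and so $f(s)<f(t)$. Thus $f(t)-f(s)$ has the sign of $\delta(s,t)$, and by $(*)$, $f$ is a walk to some curve $u$.

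Let $f(s)<f(t)$. If $f(r)$ and $f(r')$ lie strictly between these values, the corresponding statement holds for $f_n$ when $n$ is large, whence $\|w(r)-w(r')\|\le\delta(s,t)$. So $\delta_f(s,t)\le\delta(s,t)$. Conversely, choose $r_n,r'_n$ between $s$ and $t$, mapped by $f_n$ into $[f_n(s),f_n(t)]$, with $\|w_n(r_n)-w_n(r_n')\|=\delta_{f_n}(s,t)$. Let $(r,r')$ be a limit point of the pairs $(r_n,r'_n)$. Then $\delta(s,r)\ge0$ and $\delta(r,t)\ge 0$, so $f(r)\in[f(s),f(t)]$, and likewise for $r'$. Hence $\delta(s,t)=\|w(r)-w(r')\|\le\delta_f(s,t)$. We conclude that $\delta_f=\delta$. As this is positive whenever $f(s)<f(t)$, the curve $u$ is light.
\end{proof}

\begin{lemma}
\label{lma:exist}
Every curve has a primitive generator.
\end{lemma}
\begin{proof}
With $s_1,s_2,\dots$ dense in $I_w$, consider the quantity $\sum_{j,k}2^{-j-k}|\delta_f(s_j,s_k)|$ for strolls $f$ out of $w$. By Lemma~\ref{lma:limit}, its infimum is attained by a walk $f\colon w\to u$ with $u$ light. If $h$ is a stroll out of $u$, then $|\delta_{hf}|\le|\delta_f|$ by~\eqref{eq:d1} applied to $h$. Were $h$ not injective, the inequality would be strict at some pair, since $u$ is light, and so by continuity at some $(s_j,s_k)$. This would contradict the choice of $f$.
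\end{proof}

A factor of a primitive curve need not be primitive. The following notion provides a substitute. Given a curve $u$ and compact intervals $A_0\subseteq A\subseteq I_u$, say that $A$ \emph{protects} $A_0$ if every stroll out of $u|A$ is injective on $A_0$. Any larger compact interval then protects $A_0$ too.

\begin{lemma}
\label{lma:protect}
If $u$ is primitive, every compact subinterval of $I_u$ is protected by some compact subinterval.
\end{lemma}
\begin{proof}
Suppose $[a_0,b_0]$ is not. Take compact intervals $A_n$ exhausting $I_u$ and strolls $h_n$ out of $u|A_n$, none injective on $[a_0,b_0]$. The walk $h$ given by Lemma~\ref{lma:limit} is injective. Changing signs if necessary, we have $\delta_h(s,t)>0$ for $s<t$. Choose $[a,b]\subseteq I_u$ containing $[a_0,b_0]$, with $a<a_0$ unless $a_0=\min I_u$, and $b>b_0$ unless $b_0=\max I_u$. Take a large $n$ in the subsequence. If $a<a_0$, uniform convergence gives $h_n(a)<h_n(t)$ for all $t\in[a_0,b]$, so the minimum of $h_n$ over $[a,b]$ is attained at some $a'<a_0$. Otherwise put $a'=a_0$. Define $b'\ge b_0$ similarly, using the maximum. By Lemma~\ref{lma:ends}, $h_n$ is injective on $[a',b']$, a contradiction.
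\end{proof}

\section{Uniqueness of primitive generators of paths}
\label{sec:paths}
The key fact is that, if a path can be followed on a reduced curve with the help of some backtracking, then it can be followed without backtracking, between the same two points. We prove this first for words.

In this section, words are finite and have no two equal adjacent letters, so that strolls move at every step. If $x$ ends with the letter that begins $y$, let $x*y$ be their concatenation with that letter written only once. A \emph{zigzag} is a word $y*\tilde y*y$ with $|y|\ge2$. A \emph{leg} of a stroll is a maximal interval on which it is monotone. The device of inspecting a shortest leg is taken from~\cite[Sec.~3]{ph}.

\begin{lemma}
\label{lma:discrete}
Let $w$, $x$, $z$ be words, with no factor of $z$ a zigzag. Let $f\colon w\to x$ be a stroll starting at the first position of $x$ and ending at the last, and let $g\colon w\to z$ be any stroll. Then there is a stroll $x\to z$ with the same first and last values as $g$.
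\end{lemma}
\begin{proof}
For any word $x$, let $R_x$ be the set of pairs $(i,j)$ such that some stroll $x\to z$ starts at $i$ and ends at $j$. Composing relations from left to right, we have $R_{x*y}=R_xR_y$ and $R_{\tilde x}=R_x^{-1}$. We show by induction on $|x|$ that
\begin{equation}
\label{eq:difun}
R_xR_x^{-1}R_x=R_x.
\end{equation}
The inclusion $\supseteq$ and the case $|x|=1$ are trivial.

Suppose first that every stroll $x\to z$ is monotone. Take three of them, from $i$ to $j$, from $k$ to $j$, and from $k$ to $l$. If the first two have the same direction, then $i=k$; if the last two do, then $j=l$. Either way, $(i,l)\in R_x$. In the remaining case, the factor of $z$ between $i$ and $l$ is a zigzag, which is impossible.

Otherwise, take a shortest leg of a non-monotone stroll $x\to z$. According as this leg is internal, initial or final, $x$ has the form $p*y*\tilde y*y*q$, or $y*\tilde y*q$, or $p*\tilde y*y$, with $|y|\ge2$. In the first case, the inductive hypothesis for $y$ gives $R_x=R_{p*y*q}$, and we apply the inductive hypothesis to $p*y*q$. In the second, write $Y=R_y$ and $S=R_{\tilde y*q}=Y^{-1}R_q$. The inductive hypothesis gives $Y^{-1}YS=S$ and $SS^{-1}S=S$, whence
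\[
R_xR_x^{-1}R_x=YSS^{-1}Y^{-1}YS=YSS^{-1}S=YS=R_x.
\]
The third case follows from the second by reversing $x$. This proves~\eqref{eq:difun}.

Now suppose the given stroll $f$ is not monotone, and take a shortest internal leg of it. Its two neighbours are at least as long, because the initial and final legs reach the ends of $x$. So over some interval of times, $f$ crosses a factor of $x$ three times in succession. By~\eqref{eq:difun}, we may replace these crossings by a single one, adjusting $w$ and $g$ while keeping the values of $g$ at the two ends of that interval. Repeating this makes $f$ monotone, and $g$ is then the required stroll.
\end{proof}

If the letters of a word $x$ are points of a normed space, its \emph{polygon} $\bar x$ is the curve obtained by affine interpolation between consecutive integers. A stroll $f\colon x\to z$ likewise interpolates to a stroll $\bar f\colon\bar x\to\bar z$.

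A \emph{link} between curves $x$ and $v$ is a compact connected set $C\subseteq I_x\times I_v$ such that $x(s)=v(t)$ for all $(s,t)\in C$.

\begin{lemma}
\label{lma:lift}
Let $C$ be a link between a curve $x$ and a reduced curve $v$, with projections $[a,b]$ and $[c,d]$, and let $(a,p),(b,q)\in C$. Then there is a stroll $h\colon x|[a,b]\to v|[c,d]$ with $h(a)=p$ and $h(b)=q$.
\end{lemma}
\begin{proof}
We may assume $I_x=[a,b]$ and $I_v=[c,d]$. Let $F\subseteq X$ be a finite set containing $x(a)$, $x(b)$, $v(c)$ and $v(d)$. Call the components of $I_x\setminus x^{-1}(F)$ the \emph{gaps} of $x$. Let $x_F$ agree with $x$ on $x^{-1}(F)$ and be affine on the closure of each gap. By uniform continuity, $x$ passes from one point of $F$ to a different one only finitely often. List the points of $F$ that it visits, omitting immediate repetitions, as a word $\xi$ of length $m$. Then $x_F=\bar\xi\varphi$ for a continuous non-decreasing surjection $\varphi\colon I_x\to[1,m]$, which takes integer values on $x^{-1}(F)$ and increases by at most 1 across each gap. In the same way, write $v_F=\bar\eta\psi$.

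We attach a label in $\Z^2$ to each point $(s,t)\in C$. If $x(s)\in F$, the label is $(\varphi(s),\psi(t))$. Any other point of $C$ lies in an open rectangle $Q$, the product of a gap of $x$ and a gap of $v$. Since $x(s)=v(t)$ on $C$, the set $C$ can intersect the boundary of $Q$ only at its corners. It does contain a corner, because it is connected and $(a,p)\notin Q$. Choose one such corner, and give its label to all of $C\cap Q$.

Every label $(i,j)$ satisfies $\xi(i)=\eta(j)$. Moreover, each point of $C$ has a neighbourhood in which the labels differ from its own by at most 1 in each coordinate. This is clear for points in a rectangle. For the other points it holds because $\varphi$ and $\psi$ are continuous, and the label of any $(s',t')\in C$ is a pair of integers within 1 of $\varphi(s')$ and $\psi(t')$. By connectedness, there is a finite sequence of labels from $(1,\psi(p))$ to $(m,\psi(q))$ in which each coordinate changes by at most 1 at each step. After repetitions are deleted, the two coordinates form strolls on $\xi$ and $\eta$ that yield the same word.

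Replace zigzags $y*\tilde y*y$ in $\eta$ by $y$ until none remains. We obtain a word $z$ without zigzags and a walk $k\colon\eta\to z$ going from the first position of $z$ to the last. Lemma~\ref{lma:discrete} now gives a stroll $l\colon\xi\to z$ from $k(\psi(p))$ to $k(\psi(q))$.

Let $W$ be the path that follows $v$ from $c$ to $d$, returns along $v$ to $p$, and then follows $x$. Form $W_F$ from $v_F$ and $x_F$ in the same way. The maps $\bar k\psi$ and $\bar l\varphi$ combine into a stroll $H_F\colon W_F\to\bar z$. Let $F_n$ contain the values of $x$ and $v$ on finite $1/n$-dense subsets of their domains. Then $W_{F_n}\to W$ uniformly, and Lemma~\ref{lma:limit} gives a walk $H\colon W\to u$ which inherits every non-strict inequality between values that is common to all the $H_{F_n}$. Let $H_1\colon v\to u$ and $H_3\colon x\to u$ be its restrictions to the first and last parts of $W$. We obtain
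\[
H_1(c)\le H\le H_1(d),\qquad H_3(a)=H_1(p),\qquad H_3(b)=H_1(q).
\]
Thus $H_1$ is surjective and end-to-end. As $v$ is reduced, it is an isomorphism, and we take $h=H_1^{-1}H_3$.
\end{proof}

Most of our links arise as follows. If $f\colon w\to u$ and $g\colon w\to v$ are strolls and $K\subseteq I_w$ is a compact interval, then $C_K=\{(f(t),g(t))\mid t\in K\}$ is a link between $u$ and $v$. When $u$ and $v$ are primitive, Lemma~\ref{lma:lift} thus provides strolls in both directions between $u|f(K)$ and $v|g(K)$.

\begin{RePaths}
Every path in a Hausdorff space has a primitive generator, unique up to isomorphism.
\end{RePaths}
\begin{proof}
Existence is Lemma~\ref{lma:exist}. Any two primitive generators $u$, $v$ of a path are themselves paths, and have a link projecting onto both domains. Lemma~\ref{lma:lift} gives strolls $\iota\colon u\to v$ and $\kappa\colon v\to u$. Each of $\kappa\iota$ and $\iota\kappa$ maps a compact interval to itself, so has a fixed point, and is the identity by Lemma~\ref{lma:rigid}(iii).
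\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frechet}]
We recall why $D$ satisfies the triangle inequality. The mountain-climbing theorem~\cite{whit} states that, for piecewise linear maps $g,g'\colon[0,1]\to[0,1]$ fixing $0$ and $1$, there are continuous maps $\alpha,\beta\colon[0,1]\to[0,1]$ fixing $0$ and $1$ with $g\alpha=g'\beta$. Suppose $(f,g)$ matches $x$ with $y$, and $(g',h)$ matches $y$ with $z$. With arbitrarily small error, $g$ and $g'$ may be taken piecewise linear. After precomposing each pair with a piecewise linear surjection, we may suppose that $g$ and $g'$ run from $\min I_y$ to $\max I_y$. Then $(f\alpha,h\beta)$ matches $x$ with $z$, as required.

The distance between a path and any of its generators is zero. It therefore remains to show that primitive paths $u$, $v$ with $D(u,v)=0$ are isomorphic. Take pairs $(f_n,g_n)$ approaching the infimum. Their images in $I_u\times I_v$ are compact and connected, and project onto both factors. A subsequence converges in the Hausdorff metric, and the limit is a link projecting onto both factors. The proof of Theorem~\ref{theo:paths} now applies.
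\end{proof}

\section{The number of primitive generators}
\label{sec:count}
In the three lemmas of this section, $f\colon w\to u$ and $g\colon w\to v$ are walks, and $u$ and $v$ are primitive. We first show that a single endpoint is enough for uniqueness.

\begin{lemma}
\label{lma:endpoint}
If $I_u$ contains one of its endpoints, then $u\cong v$.
\end{lemma}
\begin{proof}
We may suppose $\min I_u=0=f(t_0)$. For each compact interval $K\ni t_0$, Lemma~\ref{lma:lift} gives strolls $\iota_K\colon u|f(K)\to v|g(K)$ and $\kappa_K\colon v|g(K)\to u|f(K)$, with $\iota_K(0)=g(t_0)$. The map $\kappa_K\iota_K$ has a fixed point $c$, and by Lemma~\ref{lma:rigid}(iii) it is the identity on $[0,c]$. Hence $\kappa_K(g(t_0))=0$, so $\kappa_K$ has a minimum at $g(t_0)$. But for large $K$, Lemma~\ref{lma:protect} makes $\kappa_K$ injective on a neighbourhood of $g(t_0)$ in $I_v$. Thus $g(t_0)$ is an endpoint of $I_v$, and we may suppose $g(t_0)=0=\min I_v$.

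For any $a\in I_u$ and all large $K$, the restriction of $\iota_K$ to $[0,a]$ is an embedding fixing $0$, and so is increasing. By Lemma~\ref{lma:rigid}(i), these restrictions combine into a stroll $u\to v$ fixing $0$. Similarly, we obtain a stroll $v\to u$ fixing $0$. The two are mutually inverse by Lemma~\ref{lma:rigid}(iii).
\end{proof}

We may now restrict attention to $I_u=I_v=\R$. The next lemma says that non-isomorphic generators which are correctly aligned in one place must come into conflict within a bounded distance.

\begin{lemma}
\label{lma:diverge}
Suppose $u\not\cong v$. Let $A$ be a non-degenerate compact interval, and $\iota\colon u|A\to v$ an embedding with $\iota(f(t_0))=g(t_0)$ for some $t_0\in f^{-1}(A)$. Then there are compact intervals $A'\supseteq A$ and $B'\supseteq\iota(A)$ such that no curve $z$ admits embeddings $\theta\colon u|A'\to z$ and $\theta'\colon v|B'\to z$ with $\theta=\theta'\iota$ on $A$.
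\end{lemma}
\begin{proof}
Assume $\iota$ is increasing. By Lemma~\ref{lma:rigid}(i), it has a largest extension to an embedding of a factor of $u$ in $v$, which we again call $\iota$. Let its domain have endpoints $a<b$, and its image have endpoints $a'<b'$, all in $[-\infty,\infty]$.

Suppose $b$ and $b'$ are both finite. By continuity and maximality, $\iota$ is defined at $b$, and $\iota(b)=b'$. Take $A'$ and $B'$ reaching beyond $b$ and $b'$. If $\theta$ and $\theta'$ existed, we would have $\theta=\theta'\iota$ up to $b$, by Lemma~\ref{lma:rigid}(i). Then $(\theta')^{-1}\theta$ would extend $\iota$ beyond $b$, which is impossible. So the lemma holds in this case, and likewise if $a$ and $a'$ are both finite.

We show that no other case occurs. Since $u\not\cong v$, one of the four endpoints is finite. Exchanging $u$ and $v$ or reversing both if necessary, we may thus suppose that $b<\infty=b'$, and that $a$ and $a'$ are not both finite. Choose a compact interval $K\ni t_0$ with $f(K)=[\alpha,\beta]$, where $\beta\ge b$ and, if $a$ is finite, $\alpha\le a$.

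If $a$ is finite, then $\iota$ maps onto $\R$. Lemma~\ref{lma:lift} gives a stroll $\rho\colon u|[\alpha,\beta]\to v$. The stroll $\rho\iota^{-1}\colon v\to v$ is bounded, so it has a fixed point and is not the identity. If $a=-\infty$, apply Lemma~\ref{lma:lift} to the union of $C_K$ with the graph of $\iota$ over $[\alpha,f(t_0)]$. This gives such a $\rho$ with $\rho(\alpha)=\iota(\alpha)$. Then $\rho\iota^{-1}$ is a bounded stroll $v|[\iota(\alpha),\infty)\to v$ fixing $\iota(\alpha)$. Both conclusions contradict Lemma~\ref{lma:rigid}(iii).
\end{proof}

On the other hand, any primitive generator can imitate any other for as long as we wish.

\begin{lemma}
\label{lma:splice}
For every compact interval $K\subseteq I_w$, there are a curve $v'\cong v$ on $\R$ and a walk $w\to v'$ which coincides with $f$ on $K$.
\end{lemma}
\begin{proof}
Choose a compact interval $K'\supseteq K$ such that $f(K')$ protects $f(K)$. It suffices to find a walk $g'\colon w\to v$ and a stroll $\iota\colon u|f(K')\to v$ with $g'=\iota f$ on $K'$. For $\iota$ is then injective on $f(K)$, and we can reparametrize $v$ to make it the identity there. Let $J^-$ and $J^+$ be the (possibly empty) parts of $I_w$ to the left and right of $K'$.

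\medskip\noindent
Case 1: $f$ is unbounded on both $J^-$ and $J^+$. We claim that $f$ is end-to-end on some $[s,t]\supseteq K'$. Take a compact interval $L\supseteq K'$ with $f(K')$ in the interior of $f(L)$. If $f$ is unbounded above on both sides, let $s'<t'$ be the nearest points on either side of $L$ at which $f=\max f(L)+1$. The minimum of $f$ over $[s',t']$ is attained at some $r\notin K'$, and one of $[s',r]$, $[r,t']$ is as required. The same argument works if $f$ is unbounded below on both sides. Otherwise, $f$ is unbounded above on just one side, and unbounded below on just the other. Its minimum and maximum over a sufficiently large compact interval are then attained on opposite sides of $K'$. This proves the claim.

By Lemma~\ref{lma:lift}, there is a stroll $\iota\colon u|f([s,t])\to v$ such that $\iota f$ agrees with $g$ at $s$ and $t$. Let $g'$ be $\iota f$ on $[s,t]$ and $g$ elsewhere. Like $g$, it is unbounded in both directions, and so is a walk.

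\medskip\noindent
Case 2: $f$ is bounded on one side, say $J^-$. It is then unbounded in both directions on $J^+$. So we can choose $t\in J^+$ such that, writing $L=[\min K',t]$ and $J=J^-\cup L$, we have $f(J)=f(L)$ and $f(t)=\max f(L)$. Put $A=f(L)$. Lemma~\ref{lma:lift} gives a stroll $\iota\colon u|A\to v|g(L)$ with $\iota(f(t))=g(t)$. Let $g'$ be $\iota f$ on $J$ and $g$ elsewhere. To see that $g'$ is a walk, it suffices to show that $g$ is bounded on $J$.

For each compact interval $L'$ with $L\subseteq L'\subseteq J$, Lemma~\ref{lma:lift} gives a stroll $v|g(L')\to u|A$. These strolls are equicontinuous on compact sets. Indeed, as $u|A$ is a light path, for each $\eps>0$ the images under $u$ of the subintervals of $A$ of length $\eps$ have diameters bounded away from zero. Letting $L'$ exhaust $J$ and passing to a limit, we obtain a stroll $\kappa\colon v|g(J)\to u|A$. Now $\iota\kappa$ maps $g(J)$ into its compact subinterval $g(L)$, and so has a fixed point $c$. By Lemma~\ref{lma:rigid}(iii), $g(J)$ contains neither $[c,\infty)$ nor $(-\infty,c]$. Hence it is bounded.
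\end{proof}

\begin{ReCount}
Up to isomorphism, every curve has either exactly one or exactly $2^{\aleph_0}$ primitive generators, and they all have the same compact factors.
\end{ReCount}
\begin{proof}
A curve $w$ has at least one primitive generator by Lemma~\ref{lma:exist}. It has at most $2^{\aleph_0}$, since each is determined by a continuous function on $I_w$. Given walks $f$, $g$ to primitive generators $u$, $v$, any compact interval $A\subseteq I_u$ is protected by some $f(K)$. The stroll $u|f(K)\to v$ of Lemma~\ref{lma:lift} then embeds $u|A$ in $v$. This proves the statement about factors.

Suppose $w$ has two non-isomorphic primitive generators. By Lemma~\ref{lma:endpoint}, all its primitive generators have open domains. Fix a walk $f_\emptyset\colon w\to u_\emptyset$ to one of them, with domain $\R$. Choose a compact interval $K_0$ such that $A=f_\emptyset(K_0)$ is non-degenerate. We construct compact intervals $K_0\subseteq K_1\subseteq\cdots$ exhausting $I_w$ and, for each finite binary string $\tau$, a walk $f_\tau$ from $w$ to a primitive curve $u_\tau$ on $\R$. For $\tau$ of length $n$ and $i=0,1$, we require:
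\begin{itemize}
\item[(a)] $f_{\tau i}=f_\tau$ on $K_n$;
\item[(b)] $f_{\tau i}(K_{n+1})$ protects $f_{\tau i}(K_n)$ in $u_{\tau i}$;
\item[(c)] the paths $u_{\tau0}|f_{\tau0}(K_{n+1})$ and $u_{\tau1}|f_{\tau1}(K_{n+1})$ have no embeddings in a common curve that agree on $A$.
\end{itemize}
Given $K_n$ and $f_\tau$, put $f_{\tau0}=f_\tau$. By Lemma~\ref{lma:splice}, choose $f_{\tau1}$ satisfying (a) with $u_{\tau1}\not\cong u_\tau$. Any sufficiently large $K_{n+1}$ now satisfies (b) and (c) for all $\tau$ of length $n$, by Lemma~\ref{lma:protect} and by Lemma~\ref{lma:diverge} with $\iota$ the identity on $A$.

For an infinite binary sequence $\eps$, let $f_\eps$ agree on $K_n$ with $f_\tau$, where $\tau$ is the prefix of $\eps$ of length $n$. By (a) and $(*)$, this defines a walk from $w$ to a curve $u_\eps$, which is primitive by (b). Suppose that uncountably many $u_\eps$ have isomorphisms to one curve $z$. By Lemma~\ref{lma:rigid}(ii), two of these isomorphisms agree on $A$. This contradicts (c) at the first place where the two sequences differ. Hence the $u_\eps$ fall into $2^{\aleph_0}$ isomorphism classes.
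\end{proof}

\section{Primitive curves generating a common curve}
\label{sec:pal}
We turn to Theorem~\ref{theo:pal}. Palindromes enter through the following lemma, which we also use with left and right exchanged.

\begin{lemma}
\label{lma:fold}
Let $u$ be a reduced curve on $\R$, and $h\colon u|(-\infty,b]\to u$ a stroll which is the identity on some interval $(-\infty,c]$. Then $h(b)\le b$. If, for some $a<b$, the restriction of $h$ to $[a,b]$ is injective but is not the identity, then $[a,b]$ lies within a palindrome.
\end{lemma}
\begin{proof}
Let $h$ attain its maximum at $m$. For all sufficiently negative $r$, the stroll $h$ is end-to-end on $[r,m]$, and hence injective there. By Lemma~\ref{lma:rigid}(i), it is the identity on $(-\infty,m]$. Thus $h(b)\le h(m)=m\le b$.

Under the further hypothesis, $m<b$. So $h$ takes the value $h(b)$ somewhere to the left of $b$, namely at the point $h(b)$. As $h$ is injective on $[a,b]$, there is a largest $t<b$ with $h(t)=h(b)$, and $t<a$. On $(t,b)$, the difference $h-h(b)$ has constant sign; let its absolute value be greatest at $s$. Then $h$ is end-to-end, and so injective, on each of $[t,s]$ and $[s,b]$, and the two images coincide. Exchanging points with equal values of $h$ gives a reflection of $u|[t,b]$.
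\end{proof}

\begin{lemma}
\label{lma:meet}
Let $u$ be a primitive curve on $\R$. Let $A_0$ be a non-degenerate compact interval lying in no palindrome, and let $A$ protect $A_0$. If two strolls $f,f'\colon w\to u$ meet, then they meet in every compact interval $K$ such that $f(K)\supseteq A$.
\end{lemma}
\begin{proof}
Suppose not. Let $s$ be a meeting time nearest to $K$, and $E$ the smallest interval containing $s$ and $K$. Reversing $u$ if necessary, we have $f<f'$ on $E\setminus\{s\}$. Put $c=f(s)=f'(s)$ and $C=\{(f(t),f'(t))\mid t\in E\}$.

Write $f(E)=[\alpha,\beta]$, and take $m\in E$ with $f(m)=\beta$. The union of $C$ with the diagonal over $[\alpha,\beta]$ is a link. Lemma~\ref{lma:lift} therefore gives a stroll $u|[\alpha,\beta]\to u$ which fixes $\alpha$ and sends $\beta$ to $f'(m)$. Extend it to the left by the identity. Lemma~\ref{lma:fold} yields $f'(m)\le\beta=f(m)$, so that $m=s$ and $\beta=c$. Exchanging $f$ with $f'$, and left with right, we find likewise that $\min f'(E)=c$.

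Applying Lemma~\ref{lma:lift} to $C$ itself now gives a stroll $h\colon u|[\alpha,c]\to u|[c,\infty)$ fixing $c$. Since $A\subseteq[\alpha,c]$, it is injective on $A_0$, and it is not the identity there. Extend $h$ to the right by the identity, and restrict it to $[\min A_0,\infty)$. By Lemma~\ref{lma:fold}, $A_0$ lies in a palindrome, a contradiction.
\end{proof}

\begin{RePal}
Let $u$ be a primitive curve. There is a primitive curve $v\not\cong u$ such that $u$ and $v$ generate a common curve if and only if every compact factor of $u$ lies within a palindromic factor of $u$.
\end{RePal}
\begin{proof}
Suppose first that $f\colon w\to u$ and $g\colon w\to v$ are walks, with $v$ primitive and $v\not\cong u$. By Lemma~\ref{lma:endpoint}, we may take $I_u=I_v=\R$. Assume that some compact interval $A_0$, without loss of generality non-degenerate, lies in no palindrome of $u$. Choose a compact interval $K_0$ such that $f(K_0)$ protects $A_0$, and put $B=g(K_0)$. Since $w$ is not constant on $K_0$, the interval $B$ is non-degenerate.

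Let $\Theta$ be the set of embeddings $\kappa\colon v|B\to u$ such that $\kappa g$ meets $f$ in $K_0$. It is finite by Lemma~\ref{lma:rigid}(ii). So by Lemma~\ref{lma:diverge}, with the roles of $u$ and $v$ exchanged and $z=u$, there is a compact interval $B'\supseteq B$ such that no member of $\Theta$ extends to an embedding $v|B'\to u$. Choose a compact interval $K\supseteq K_0$ such that $g(K)$ protects $B'$. Lemma~\ref{lma:lift} gives a stroll $\kappa\colon v|g(K)\to u$ such that $\kappa g$ meets $f$ at a time when $g$ attains its minimum over $K$. By Lemma~\ref{lma:meet}, applied to $w|K$, they also meet in $K_0$. But $\kappa$ is injective on $B'$, so it extends a member of $\Theta$ to an embedding of $v|B'$. This is a contradiction.

\medskip\noindent
Conversely, suppose every compact subinterval of $I_u$ lies in a palindrome. By Lemma~\ref{lma:rigid}(iii), no palindrome contains an endpoint of $I_u$, so we may take $I_u=\R$. Reflections with a common centre agree where both are defined, by Lemma~\ref{lma:rigid}(i). The union of their domains is bounded, by Lemma~\ref{lma:rigid}(iii), and its closure is a palindrome by continuity. Thus each palindrome lies in a largest one with the same centre, which we call \emph{maximal}.

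Choose maximal palindromes $P_1,P_2,\dots$ exhausting $\R$, with reflections $\sigma_n$ and centres $c_n$, such that $P_{n+1}$ contains $P_n$ in its interior and protects it. Take times $t_1<t_2<\cdots$ tending to infinity and a continuous $f\colon[t_1,\infty)\to\R$ with
\begin{equation}
\label{eq:tour}
f(t_n)=c_n\quad\text{and}\quad f([t_n,t_{n+1}])=P_{n+1}\qquad(n\ge1).
\end{equation}
Then $u$ generates $w=uf$.

For each binary sequence $\eps$, we nest the $P_n$ afresh, placing $P_n$ inside $P_{n+1}$ either where it was or at its mirror image. That is, we choose successively continuous injections $j_n\colon P_n\to\R$ such that $j_{n+1}\sigma_{n+1}^{\eps_n}$ extends $j_n$. We define the curve $u_\eps$ on the union of their images by $u_\eps j_n=u|P_n$. In this curve $j_{n+1}(P_{n+1})$ protects $j_n(P_n)$, so $u_\eps$ is primitive. On $[t_n,t_{n+1}]$, the map $j_{n+1}\sigma_{n+1}^{\eps_n}f$ runs from $j_n(c_n)$ to $j_{n+1}(c_{n+1})$ and covers $j_{n+1}(P_{n+1})$. These maps join up into a walk $w\to u_\eps$.

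It remains to show that not every $u_\eps$ is isomorphic to $u$. If they all were, we could regard the $j_n$ as embeddings in $u$. By Lemma~\ref{lma:rigid}(ii), two different sequences $\eps$, $\eps'$ would then give systems $j_n$, $j'_n$ with $j_1=j'_1$. Let them first differ at $n$, say with $\eps_n=1$ and $\eps'_n=0$. Repeated use of Lemma~\ref{lma:rigid}(i) gives $j_n=j_n'$, and then $j'_{n+1}=j_{n+1}\sigma_{n+1}$. But $j_{n+1}$ and $j'_{n+1}$ extend to embeddings $\theta$ and $\theta'$ of $u|P_{n+2}$. So $\theta^{-1}\theta'$ extends $\sigma_{n+1}$ to a decreasing embedding defined on a neighbourhood of $P_{n+1}$. This yields a larger palindrome with centre $c_{n+1}$, contrary to maximality.
\end{proof}

\section{Primitive generators of infinite words}
\label{sec:words}
We now allow arbitrary words again, and regard the letters of $\Sigma$ as orthonormal vectors in a Hilbert space. Each word $w$ then has a polygon $\bar w$.

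\begin{lemma}
\label{lma:polygon}
A word is primitive if and only if its polygon is. Taking polygons gives a bijection between the isomorphism classes of primitive generators of a word $w$ and those of $\bar w$.
\end{lemma}
\begin{proof}
Let $f\colon\bar w\to u$ be a walk, with $u$ light. If $w(i)=w(i{+}1)$, then $f$ is constant on $[i,i{+}1]$. Otherwise, $\bar w$ is injective on $[i,i{+}1]$. So $f$ maps this interval bijectively onto an interval between consecutive points of $u^{-1}(\Sigma)$, which $u$ in turn maps bijectively onto a segment. Any compact subset of $I_u$ is covered by finitely many of the sets $f([i,i{+}1])$ (the case of a one-letter word being trivial). Hence, after reparametrization, $u$ is the polygon of a word and $f$ interpolates a walk of words.

If $w$ is primitive, apply this to a primitive generator $u$ of $\bar w$. The walk $f$ is then injective, so $\bar w\cong u$ is primitive. If $w$ is not primitive, interpolating a non-injective stroll shows that $\bar w$ is not primitive either. The second statement follows, since an isomorphism between light polygons preserves the integers.
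\end{proof}

In particular, Theorem~\ref{theo:paths} contains the uniqueness theorem of~\cite{ph}.

\begin{ReWords}
Theorems~\ref{theo:count} and~\ref{theo:pal} hold for words in place of curves. Over at most three letters, every word has a unique primitive generator up to isomorphism. Over four letters, some one-way infinite word has $2^{\aleph_0}$ of them.
\end{ReWords}
\begin{proof}
Theorem~\ref{theo:count} transfers by Lemma~\ref{lma:polygon}. For Theorem~\ref{theo:pal}, note that a light polygon is locally injective away from the integers, and that a segment between letters is determined by any of its interior points. Hence the maximal palindromes of such a polygon have integer centres and endpoints, and come from palindromes of the word. The function $f$ in~\eqref{eq:tour} can therefore be chosen to interpolate a walk of words, making $uf$ the polygon of a one-way infinite word. Both directions of Theorem~\ref{theo:pal} now transfer by Lemma~\ref{lma:polygon}.

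\medskip\noindent
Suppose $\Sigma\subseteq\Z/3\Z$, and let $z$ be the word $i\mapsto i\bmod3$ on $\Z$. Every word has a stroll to $z$, unique up to adding a multiple of 3, because the three possible steps are distinct modulo 3. Let $g\colon w\to v$ be a walk with $v$ primitive, and $h\colon v\to z$ a stroll. Then $h$ is injective, so $v$ is isomorphic to the factor of $z$ visited by $hg\colon w\to z$. Up to translation, this factor depends only on $w$.

\medskip\noindent
For four letters, it suffices by the first part of the proof to find a two-way infinite primitive word that is an increasing union of palindromes. Consider the tree with vertices $s_0,s_1,\dots$ and $t_1,t_2,\dots$, and edges $s_{n-1}s_n$ and $s_nt_n$ for $n\ge1$. Write $t_0=s_0$, so that the leaves are the $t_n$. Define words
\[
Q_0=s_0,\qquad Q_n=s_n\,Q_{n-1}\,s_n\,t_n\,s_n\,Q_{n-1}\,s_n\quad(n\ge1).
\]
For $n\ge1$, the word $Q_n$ is a palindrome, and its consecutive letters are adjacent in the tree. Identify $Q_{n-1}$ with its left copy in $Q_n$, and let $q$ be the two-way infinite union. Colour $s_n$ with $n\bmod3$, and $t_n$ ($n\ge1$) with a fourth letter $\#$. Let $u$ be the resulting word over $\{0,1,2,\#\}$. For example, $Q_1$ becomes $101\#101$.

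Certainly $u$ is an increasing union of palindromes. Adjacent vertices have different colours, so adjacent letters of $u$ differ, and all its palindromes have odd length. The neighbours of any vertex have pairwise different colours. Working outwards from the centre, we see that palindromes occupy the same positions in $u$ as in $q$.

Each occurrence of $s_n$ in $q$, for $n\ge1$, stands between two different letters, so it is the centre of no palindrome. Each occurrence of $t_n$ is the centre of a factor $s_{n+1}Q_ns_{n+1}$, which has $t_{n+1}$ on one side and $s_{n+2}$ on the other. This factor is thus the largest palindrome with that centre, and every other leaf occurring in it has index less than $n$. Consequently, there are no two distinct positions each lying in a palindrome centred at the other.

Finally, let $h$ be a stroll out of $u$. It never pauses, as adjacent letters of $u$ differ. If it turned exactly once, $u$ would have arbitrarily long palindromes with the same centre. If it turned more than once, two turning points at minimal distance would each lie in a palindrome centred at the other. We have excluded both possibilities. Hence $h$ is injective, and $u$ is primitive.
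\end{proof}

\begin{thebibliography}{99}
\bibitem{ag} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{International Journal of Computational Geometry and Applications}, 5:75--91, 1995.

\bibitem{ar} J.~A. Aslam and R.~L. Rivest. Inferring graphs from walks. In \emph{Proceedings of the Third Annual Workshop on Computational Learning Theory}, pages 359--370, 1990.

\bibitem{bkp} B.~Bednarczyk, D.~Kojelis and I.~Pratt-Hartmann. On the limits of decision: the adjacent fragment of first-order logic. arXiv:2305.03133, 2023.

\bibitem{bcfk} J.~Brazas, G.~R. Conner, P.~Fabel and C.~Kent. On $\R$-trees, homotopies, and covering maps. arXiv:2401.08883, 2024.

\bibitem{fr} U.~Fahrenberg and M.~Raussen. Reparametrizations of continuous paths. arXiv:0706.3560, 2007.

\bibitem{lin} E.~Lindenstrauss. Indistinguishable sceneries. \emph{Random Structures and Algorithms}, 14(1):71--86, 1999.

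\bibitem{nhys} S.~Narisada, D.~Hendrian, R.~Yoshinaka and A.~Shinohara. Linear-time online algorithm inferring the shortest path from a walk. arXiv:1806.09806, 2018.

\bibitem{polak} L.~Pol\'ak. A solution of the word problem for free $*$-regular semigroups. \emph{Journal of Pure and Applied Algebra}, 157, 2001.

\bibitem{ph} I.~Pratt-Hartmann. Walking on words. arXiv:2208.08913, 2022.

\bibitem{rag} V.~Raghavan. Bounded degree graph inference from walks. \emph{Journal of Computer and System Sciences}, 49:108--132, 1994.

\bibitem{whit} J.~V. Whittaker. A mountain-climbing problem. \emph{Canadian Journal of Mathematics}, 18:873--882, 1966.
\end{thebibliography}
\end{document}
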